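\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbn}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Kb}{\overline K}

\begin{document}

\title[Weak coupling limit of copolymers]
{The Weak Coupling Limit of Copolymers with Heavy Tailed or Long Range
Dependent Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60K37, 82B44, 60G18, 60G52}
\keywords{Copolymer, free energy, weak coupling limit, stable
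regenerative set, long range dependence, heavy tails}

\begin{abstract}
We prove that the free energy of a copolymer near a selective interface
has a weak coupling limit for a general class of stationary charges,
without any independence or mixing assumption. The class contains all
centered i.i.d.\ sequences attracted to a stable law of index in
$(1,2]$, and standard long range dependent models with finite or
infinite variance. The limit is the free energy of a continuum copolymer
built from an $\alpha$-stable regenerative set and an $H$-self-similar
process. The result holds for $\alpha<2H$, and this range cannot be
enlarged.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The copolymer model describes a chain of randomly charged monomers near
the interface between two solvents. The sign of a charge determines
which solvent the monomer prefers. Frequent crossings of the interface
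place more monomers on their preferred side, at a cost in entropy. The
model goes back to \cite{garel:1989} and \cite{sinai:1993}; see
\cite{giacomin:2007} for a systematic account. Its basic characteristic
is the free energy $f(\lambda,h)$, where $\lambda$ is the strength of
the coupling and $h$ is the bias of the charges.

No formula for $f$ is known, but for small $\lambda$ it becomes
insensitive to the details of the model. For the simple random walk and
independent symmetric charges $\pm1$, \cite{bolthausen:hollander:1997}
proved that
\begin{equation} \label{e:BdH}
\lim_{a\downarrow0}a^{-2}f(a\lambda,ah)=\tilde f(\lambda,h),
\end{equation}
where $\tilde f$ is the free energy of a Brownian polymer in a white
noise environment. \cite{caravenna:giacomin:2010} extended
\eqref{e:BdH} to polymers whose excursion lengths have tail index
$0<\alpha<1$, and to i.i.d.\ charges with exponential moments. The
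difficulty in these theorems is that the free energy is itself a limit,
taken as the length of the polymer grows. Convergence of the model on a
bounded rescaled interval is therefore not enough: two limits have to be
interchanged. In both papers this is done by a sequence of coarse
graining steps that use the independence and the light tails of the
charges.

What happens to \eqref{e:BdH} when the charges are heavy tailed, or
have long memory? Their partial sums are then typically attracted to a
self-similar process other than the Brownian motion, so both the
normalization and the limit should change. Several neighbouring
questions have been answered. When the excursions have a finite mean,
the critical curve at weak coupling was found by \cite{bcpsz:2014}, and
\cite{berger:poisat:2015} studied it for Gaussian charges with summable
correlations. For the related pinning model,
\cite{caravenna:toninelli:torri:2017} proved the analogue of
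\eqref{e:BdH} with i.i.d.\ light tailed disorder. Scaling limits of the
pinning partition function on a bounded interval were obtained for heavy
tailed disorder by \cite{gomez:2026}, and for long range dependent
Gaussian disorder by \cite{song:wang:wei:2026}. To our knowledge,
however, no version of \eqref{e:BdH} has been established for charges
with a non-Brownian scaling limit, nor for i.i.d.\ charges that are only
assumed to have a finite variance.

We answer the question in this paper. Suppose that the charges are
stationary, and that their partial sums, divided by a sequence $a_n$
that is regularly varying with exponent $0<H<1$, converge to a process
$W$. Under two integrability conditions we show that
\begin{equation} \label{e:intro.limit}
\lim_{n\to\infty}n\,f\bigl(\lambda/a_n,\,ha_n/n\bigr)
=f_{\alpha,W}(\lambda,h)\quad\text{if }\alpha<2H,
\end{equation}
where $f_{\alpha,W}$ is the free energy of a continuum model that
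depends only on $\alpha$ and on the law of $W$. If $\alpha\ge2H$, the
left hand side is infinite. For i.i.d.\ charges the integrability
conditions hold automatically. Other admissible limits $W$ include
fractional Brownian motions, Hermite processes and fractional stable
motions. As a consequence, if $a_n=n^H$ then
$f(\lambda,0)\sim c\lambda^{1/H}$ as $\lambda\downarrow0$, for some
$0<c<\infty$. Our results concern the free energy. The two papers on
\eqref{e:BdH} also prove convergence of the critical curve, which we do
not claim in the present generality.

The proof sorts the excursions by the total charge they carry, and not
by their length. Excursions with a large charge contribute an energy
that is locally bounded, uniformly over the configurations of the
polymer. For this part of the energy stationarity suffices to
interchange the limits. Excursions with a small charge are negligible,
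because the polymer touches the interface in only a few cells of any
fine grid.

Section \ref{sec:model} contains the model, the assumptions and
examples. The continuum model is defined in Section
\ref{sec:continuum}, where we also collect the renewal estimates we
need. We prove \eqref{e:intro.limit} in Section \ref{sec:convergence}.
In Section \ref{sec:size} we show that the limit is nontrivial and that
the condition $\alpha<2H$ is necessary.

{\bf Notation}: \ The increment of a function $x$ over an interval
$I=[s,t]$ is written $x(I)=x(t)-x(s)$. In the discrete model all
intervals have integer endpoints. Two intervals overlap if their
interiors meet. The letters $n$ and $T$ denote positive integers, and
the positive constants $c$, $C$, as well as those implied by $\asymp$,
never depend on them. We use Potter's bounds and Karamata's theorems as
given in \cite{bingham:1987}.

\section{A copolymer with stationary charges} \label{sec:model}

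Let $0=\tau_0<\tau_1<\cdots$ be a renewal process with law $\bP$, which
we identify with the set $\tau$ of its points. We assume that
$K(\ell)=\bP(\tau_1=\ell)$ satisfies
\begin{equation} \label{e:K}
K(\ell)>0\ \text{ for all }\ell\ge1,\qquad
\sum_{\ell\ge1}K(\ell)=1,\qquad K\in RV_{-1-\alpha},\quad 0<\alpha<1.
\end{equation}
Each excursion $(\tau_{i-1},\tau_i]$ is placed below the interface with
probability $1/2$, independently. Set $\Delta_k=1$ if $k$ lies in such
an excursion, and $\Delta_k=0$ otherwise.

The charges $(\omega_k)_{k\ge1}$ form a stationary integrable sequence
with mean zero and law $\PP$, independent of the polymer. We write
$S(k)=\omega_1+\cdots+\omega_k$. For $\lambda>0$ and $h\in\bbr$ the
partition function and the free energy are
\begin{equation} \label{e:Z}
Z_N=\bE\exp\Bigl\{-2\lambda\sum_{k=1}^N\Delta_k(\omega_k+h)\Bigr\},
\qquad f(\lambda,h)=\lim_{N\to\infty}\frac1N\E\log Z_N .
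\end{equation}
The limit exists by the usual argument. If $Z_N^c$ is the part of $Z_N$
that comes from the event $\{N\in\tau\}$, then $\log Z_N^c$ is
superadditive, and $Z_N^c\le Z_N\le CNZ_N^c$ by \eqref{e:K}. For ergodic
charges, Kingman's theorem shows that $f$ is also the a.s.\ limit of
$N^{-1}\log Z_N$. The simple random walk fits into this setting, with
$\alpha=1/2$, once the monomers are grouped in pairs.

For an interval $J$ and $y>0$, let $N_J(y)$ be the largest number of
non-overlapping intervals $I\subset J$ with $|S(I)|>y$. We impose three
conditions on the charges, the last of which is used only when
$\alpha<2H$.
\begin{enumerate}
\item[(C1)] For a positive sequence $(a_n)\in RV_H$, $0<H<1$, the
finite-dimensional distributions of
$(S(\lfloor nt\rfloor)/a_n)_{t\ge0}$ converge to those of a process
$W$, and $W(1)$ is not a.s.\ zero.
\item[(C2)] The random variables $a_n^{-1}\max_{k\le n}|S(k)|$,
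$n\ge1$, are uniformly integrable.
\item[(C3)] There are an integer $R\ge0$, a number $v_0>0$ and
\begin{equation} \label{e:p}
p>p_*:=\max\Bigl\{\frac1H,\ \frac{2(1-\alpha)}{2H-\alpha}\Bigr\}
\end{equation}
such that $\E\bigl(N_{[0,k]}(va_k)-R\bigr)_+\le Cv^{-p}$ for all
$k\ge1$ and $v\ge v_0$.
\end{enumerate}
Note that $p_*=1/H$ if $H\ge1/2$. Condition (C3) allows an interval to
contain a few very large increments, but not many. It is easy to verify.

\begin{proposition} \label{pr:examples}
{\rm (i)} Conditions {\rm (C1)--(C3)} hold, with $H=1/\gamma$ and any
$0<\alpha<1$, for centered i.i.d.\ charges in the domain of attraction
of a stable law of index $1<\gamma\le2$.

{\rm (ii)} If {\rm (C1)} holds, $\alpha<2H$, and
$\E|S(n)|^p\le Ca_n^p$ for some $p>p_*$, then {\rm (C2)} and
{\rm (C3)} hold.
\end{proposition}

\begin{proof}
(i) Condition (C1) is classical. The sequence $S(n)/a_n$ is bounded in
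$L^r$ for $r<\gamma$; see \cite{acosta:gine:1979}. Doob's inequality
then gives (C2). Put $t_0=0$, and let $t_{i+1}$ be the first $t>t_i$
with $\max_{t_i\le s\le t}|S(t)-S(s)|>va_k$. If $N_{[0,k]}(va_k)\ge r$,
then $t_r\le k$. By the strong Markov property and (C2),
$$
\PP\bigl(N_{[0,k]}(va_k)\ge r\bigr)\le\PP(t_1\le k)^r\le(C/v)^r .
$$
Summing over $r>R$ for $v\ge2C$ gives (C3) with $p=R+1$, and $R$ is
arbitrary.

(ii) We use dyadic chaining. An interval in $[0,k]$ is a union of
non-overlapping dyadic intervals $[m2^j,(m+1)2^j]$, at most two of each
length. Hence, for any non-overlapping $I_1,I_2,\ldots\subset[0,k]$,
$$
\Bigl(\sum_i|S(I_i)|^p\Bigr)^{1/p}\le
2\sum_{j:\,2^j\le k}\Bigl(\sum_{B}|S(B)|^p\Bigr)^{1/p},
$$
where $B$ runs over the dyadic intervals of length $2^j$ in $[0,k]$.
The $L^p$ norm of the right hand side is at most
$C\sum_{2^j\le k}(k2^{-j})^{1/p}a_{2^j}\le Ca_k$, because $pH>1$. This
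gives (C2), and (C3) with $R=0$.
\end{proof}

\begin{remark} \label{rk:examples}
Part (ii) applies to the following charges.
\begin{enumerate}
\item[(a)] Gaussian sequences with $\E S(n)^2\in RV_{2H}$,
$\alpha/2<H<1$. Here $W$ is a fractional Brownian motion, and any $p$
may be used.
\item[(b)] The square integrable functions of long range dependent
Gaussian sequences studied by \cite{dobrushin:major:1979} and
\cite{taqqu:1979}. Here $W$ is a Hermite process, $H>1/2$, and we take
$p=2$.
\item[(c)] Symmetric $\gamma$-stable sequences, $1<\gamma<2$, that
satisfy (C1) with $H>1/\gamma$. The scale parameter of $S(n)$ is then of
order $a_n$, and we take $1/H<p<\gamma$. Examples are the linear
fractional stable noise with $H>1/\gamma$, and the sequences driven by
null recurrent Markov chains in \cite{owada:samorodnitsky:2015}.
\end{enumerate}
\end{remark}

We now fix $\lambda>0$ and $h\in\bbr$, and introduce the rescaled
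cumulative charge
\begin{equation} \label{e:Xn}
X_n(k)=\lambda\bigl(S(k)/a_n+hk/n\bigr),\qquad k\ge0 .
\end{equation}
The intervals $[(i-1)n,in]$, $i\ge1$, will be called blocks. Given
$\varepsilon>0$, write $|x|_\varepsilon=|x|\one(|x|>\varepsilon)$ and
$$
G_{n,i}=\max_{\mathcal I}\sum_{I\in\mathcal I}|X_n(I)|_\varepsilon
+2\max_I|X_n(I)| .
$$
The first maximum is over the families of non-overlapping subintervals
of the $i$th block, and the second one is over its subintervals. The law
of $G_{n,i}$ does not depend on $i$.

\begin{lemma} \label{l:G}
Assume {\rm (C1)--(C3)} and fix $\varepsilon>0$.

{\rm (i)} Every finite family $\mathcal I$ of non-overlapping intervals
satisfies $\sum_{I\in\mathcal I}|X_n(I)|_\varepsilon\le\sum_iG_{n,i}$,
where the last sum is over the blocks that overlap a member of
$\mathcal I$.

{\rm (ii)} The sequence $(G_{n,1})_{n\ge1}$ is uniformly integrable.

{\rm (iii)} $\PP(|X_n(\ell)|>\varepsilon)\le C_\varepsilon\ell/n$ for
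$1\le\ell\le n$.
\end{lemma}

\begin{proof}
A block overlaps at most two members of $\mathcal I$ that it does not
contain. Splitting these members at the endpoints of the blocks gives
(i).

For (ii), use
$|x+y|_\varepsilon\le2|x|_{\varepsilon/2}+2|y|$ to separate the linear
term in \eqref{e:Xn}. By (C2), it is then enough to prove, for each
$v>0$, the uniform integrability of
$$
V_n=\max_{\mathcal I}\sum_{I\in\mathcal I}|S(I)/a_n|_v ,
$$
the maximum being over non-overlapping families in $[0,n]$. For
$n\ge m$, cover $[0,n]$ by $m$ consecutive intervals $B_1,\ldots,B_m$ of
length $k=\lceil n/m\rceil$. Remove from $\mathcal I$ the members that
lie in no $B_j$, and in each $B_j$ remove the $R$ members with the
largest $|S(I)|$ (all of them, if there are fewer). At most $m(R+1)$
intervals have been removed. The number of remaining intervals with
$|S(I)|>ya_n$ is at most $Q(y)=\sum_j(N_{B_j}(ya_n)-R)_+$. Therefore
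$$
V_n\le 2m(R+1)\,a_n^{-1}\max_{i\le n}|S(i)|
+vQ(v)+\int_v^\infty Q(y)\,dy .
$$
Choose $1/p<H'<H$. Since $a_n/a_k\ge cm^{H'}$, condition (C3) gives
$\E Q(y)\le Cm^{1-pH'}y^{-p}$ for all $y\ge v$, once $m$ is large. Thus
the mean of the last two terms tends to zero as $m\to\infty$, uniformly
in $n\ge m$. For fixed $m$ the first term is uniformly integrable by
(C2), and (ii) follows.

Finally, by stationarity,
$\varepsilon\lfloor n/\ell\rfloor\,\PP(|X_n(\ell)|>\varepsilon)
\le\E G_{n,1}$, which proves (iii).
\end{proof}

\section{Stable regenerative sets and the continuum copolymer}
\label{sec:continuum}

A closed set $A\subset[0,\infty)$ cuts an interval $J=[s,t]$ into
\emph{pieces}, by which we mean the closures of the connected components
of $(s,t)\setminus A$. For a function $x$ and a continuous
$g:\bbr\to[0,\infty)$, define the energy
$$
\cH_J(g;x,A)=\sum_{I\text{ a piece of }J}g\bigl(x(I)\bigr)
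\in[0,\infty].
$$
Let $\phi(y)=\log\cosh y$. Replace $(\lambda,h)$ in \eqref{e:Z} by
$(\lambda/a_n,ha_n/n)$ and average over the sides of the excursions.
Since $(1+e^{-2y})/2=e^{-y+\phi(y)}$, this gives
$$
Z_{Tn}=e^{-X_n(Tn)}\,\bE\exp\cH_{[0,Tn]}(\phi;X_n,\tau).
$$
Accordingly, we set
$$
\Lambda_n(T,g)=\frac1T\,\E\log\bE\exp\cH_{[0,Tn]}(g;X_n,\tau),
$$
so that
\begin{equation} \label{e:f.Lambda}
n\,f\bigl(\lambda/a_n,ha_n/n\bigr)
=\lim_{T\to\infty}\Lambda_n(T,\phi)-\lambda h .
\end{equation}

Let $\cR_\alpha$ be the $\alpha$-stable regenerative set, that is, the
closed range of an $\alpha$-stable subordinator. It contains a given
positive number with probability zero, and
\begin{equation} \label{e:fell}
\tau/n\Rightarrow\cR_\alpha
\end{equation}
in the Fell topology on the closed subsets of $[0,\infty)$; see Appendix
A of \cite{giacomin:2007}. We use $\bE$ for the expectation over
$\cR_\alpha$ as well.

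The process $W$ in (C1) is $H$-self-similar and has stationary
increments. In particular, it is continuous in probability, and we take
a measurable version of it, independent of $\cR_\alpha$. With
$X_\infty(t)=\lambda(W(t)+ht)$, the partition function of the continuum
copolymer is defined as
$e^{-X_\infty(T)}\,\bE\exp\cH_{[0,T]}(\phi;X_\infty,\cR_\alpha)$. Under
(C2) we have $\E W(t)=0$, so its free energy is
\begin{equation} \label{e:f.cont}
\begin{aligned}
f_{\alpha,W}(\lambda,h)&=\lim_{T\to\infty}\Lambda_\infty(T,\phi)
-\lambda h,\\
\text{where}\quad\Lambda_\infty(T,g)&=\frac1T\,\E\log\bE
\exp\cH_{[0,T]}(g;X_\infty,\cR_\alpha).
\end{aligned}
\end{equation}
The existence and finiteness of this limit are part of Theorem
\ref{t:main}. When $W$ is a Brownian motion, this is the continuum model
of \cite{caravenna:giacomin:2010}. For $1\le n\le\infty$ the functional
$g\mapsto\Lambda_n(T,g)$ is nonnegative and nondecreasing. By H\"older's
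inequality it is also convex.

We end this section with some renewal estimates. Write
$\Kb(k)=\bP(\tau_1>k)$, $u(k)=\bP(k\in\tau)$ and
$U(k)=\sum_{j=0}^ku(j)$. Under \eqref{e:K}, the local renewal theorem of
\cite{doney:1997} states that
$k\Kb(k)u(k)\to\pi^{-1}\sin\pi\alpha$. Consequently,
\begin{equation} \label{e:doney}
U(k)\asymp ku(k)\asymp\frac1{\Kb(k)}\asymp\frac1{kK(k)},\qquad k\ge1 .
\end{equation}
Let $\bP_x$ be the law of $x+\tau$, and let $D_b$ be the first renewal
strictly after $b$.

\begin{lemma} \label{l:renewal}
There is $c>0$ such that, for all $n$ and $T$,

{\rm (i)} $\bP_x(D_b=d)\ge c\,\bP_y(D_b=d)$ if $x,y\in[b-2n,b-n]$ and
$d>b$;

{\rm (ii)} $\bP\bigl(in<D_n\le(i+1)n\bigr)\ge cT^{-2}$ if $1\le i\le T$;

{\rm (iii)} $\bP(\tau_1\le r+n\mid\tau_1>r)\ge cT^{-1}$ if
$0\le r\le Tn$.
\end{lemma}

\begin{proof}
We have $\bP_x(D_b=d)=\sum_{s=x}^bu(s-x)K(d-s)$. Separating the terms
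with $s\le b-n/2$ and using regular variation, we obtain
$$
\bP_x(D_b=d)\asymp U(n)K(d-b+n)+u(n)\sum_{b-n/2<s\le b}K(d-s).
$$
The right hand side does not involve $x$, which proves (i). Potter's
bounds give $K(\ell)\ge cT^{-2}K(n)$ for $1\le\ell\le(T+1)n$. The
probability in (ii) is therefore at least $cT^{-2}nK(n)U(n)$, and
\eqref{e:doney} applies. If $r\ge n$, the probability in (iii) is of
order $nK(r)/\Kb(r)\asymp n/r$. If $r<n$, it is at least
$1-\Kb(2r+1)/\Kb(r)$, which is positive for every $r$ and tends to
$1-2^{-\alpha}$.
\end{proof}

The next lemma quantifies the sparseness of $\tau$. We call the sets
$\{mk,\ldots,(m+1)k-1\}$, $m\ge0$, the $k$-cells.

\begin{lemma} \label{l:cells}
Let $1\le k\le n$, let $M$ be the number of $k$-cells that meet
$\tau\cap[0,Tn)$, and put $q=U(k)\Kb(n)$. Then
$$
\log\bE e^{tM}\le4Tt/q\qquad\text{for }0\le t\le q/4 .
$$
Moreover, $q\ge c(k/n)^{\alpha'}$ for each fixed $\alpha'>\alpha$.
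\end{lemma}

\begin{proof}
Let $\sigma_0=0$ and $\sigma_{i+1}=D_{\sigma_i+k}$. The intervals
$[\sigma_i,\sigma_i+k]$ cover $\tau$, and each of them meets at most two
cells. The differences $\sigma_{i+1}-\sigma_i$ are i.i.d., and they
exceed $n$ with probability at least $\sum_{s\le k}u(s)\Kb(n)=q$. After
$T$ such differences the point $Tn$ has been passed. Hence $M/2$ is
stochastically dominated by a sum of $T$ independent geometric random
variables with mean $1/q$. Such a variable has moment generating
function at most $(1-s/q)^{-1}\le e^{2s/q}$ at $0\le s\le q/2$. Taking
$s=2t$ proves the first claim. The second one follows from
\eqref{e:doney} and Potter's bounds.
\end{proof}

\section{Convergence of the free energy} \label{sec:convergence}

We can now state our main result.

\begin{theorem} \label{t:main}
Assume \eqref{e:K}, $\alpha<2H$ and {\rm (C1)--(C3)}. Then the limit
$f_{\alpha,W}(\lambda,h)$ in \eqref{e:f.cont} exists and is finite, and
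\begin{equation} \label{e:main}
\lim_{n\to\infty}n\,f\Bigl(\frac\lambda{a_n},\frac{ha_n}n\Bigr)
=f_{\alpha,W}(\lambda,h),
\end{equation}
locally uniformly in $(\lambda,h)\in(0,\infty)\times\bbr$.
\end{theorem}

The assumptions of the theorem are in force throughout this section.
For $0<\varepsilon\le1$ we decompose
$$
\phi=\psi_\varepsilon+\chi_\varepsilon,\qquad
\psi_\varepsilon=(\phi-\varepsilon^2)_+,\qquad
\chi_\varepsilon=\min(\phi,\varepsilon^2).
$$
Since $|y|-\log2\le\phi(y)\le\min(|y|,y^2)$, we have
\begin{equation} \label{e:psi.chi}
|y|-2\le\psi_\varepsilon(y)\le|y|_\varepsilon,\qquad
\chi_\varepsilon(y)\le\min(y^2,\varepsilon^2).
\end{equation}
The first two propositions below deal with the truncated energy, built
from $\psi_\varepsilon$. The third one deals with the remainder. We
begin on a bounded interval.

\begin{proposition} \label{pr:finite}
Let $g$ be continuous, with $0\le g(y)\le C|y|_\varepsilon$ for some
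$C,\varepsilon>0$. Then $\Lambda_n(T,g)\to\Lambda_\infty(T,g)<\infty$ as
$n\to\infty$, for every $T$.
\end{proposition}

\begin{proof}
Take $r$ independent copies $\tau^1,\ldots,\tau^r$ of $\tau$ and
$\cR^1,\ldots,\cR^r$ of $\cR_\alpha$, and write
$$
Y_n^i=\cH_{[0,Tn]}(g;X_n,\tau^i),\qquad
Y^i_\infty=\cH_{[0,T]}(g;X_\infty,\cR^i).
$$
We first show that, for every $L>0$,
\begin{equation} \label{e:replicas}
(Y_n^i\wedge L)_{i\le r}\Rightarrow(Y_\infty^i\wedge L)_{i\le r}
\end{equation}
under the joint law of the charges and the random sets.

Let $Y_n^{i,\delta}$ and $Y_\infty^{i,\delta}$ be the same sums,
restricted to the pieces longer than $\delta n$ and $\delta$,
respectively. We consider only those $\delta\in(0,1)$ for which a.s.\ no
piece cut out by $\cR_\alpha$ has length exactly $\delta$. This excludes
at most countably many values. By \eqref{e:fell} and Skorohod's theorem
we may assume that $\tau^i/n\to\cR^i$ a.s., with the charges independent
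of all these sets. Since $T\notin\cR^i$ a.s., the restrictions to
$[0,T]$ converge in the Hausdorff metric. The finitely many pieces
longer than $\delta n$ then converge, after division by $n$, to the
pieces longer than $\delta$.

If $k_n/n\to t$, then
$\E|S(k_n)-S(\lfloor nt\rfloor)|=o(a_n)$ by stationarity, (C2) and
Potter's bounds. Thus (C1) remains valid along converging time points.
Conditioning on the random sets, we obtain
$(Y_n^{i,\delta})_{i\le r}\Rightarrow(Y_\infty^{i,\delta})_{i\le r}$.
Clearly $Y_\infty^{i,\delta}\uparrow Y_\infty^i$ as $\delta\downarrow0$.
Apply Lemma \ref{l:G}(iii) to the last piece of $[0,Tn]$ and to the
complete excursions. It shows that the probability of
$Y_n^{i,\delta}\ne Y_n^i$ is at most
$$
C_\varepsilon\delta+C_\varepsilon U(Tn)\sum_{\ell\le\delta n}
K(\ell)\frac\ell n .
$$
By \eqref{e:doney} and Karamata's theorem, the upper limit of this bound
as $n\to\infty$ is at most $C_\varepsilon T^\alpha\delta^{1-\alpha}$.
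Theorem 3.2 in \cite{billingsley:1999} now gives \eqref{e:replicas}.

For $n\le\infty$ let $\zeta_{n,L}=\bE\exp(Y_n^1\wedge L)$, a function of
the charges with values in $[1,e^L]$. Its $r$th moment is the mean of
$\exp\sum_{i\le r}(Y_n^i\wedge L)$. By \eqref{e:replicas} all the
moments converge, and hence
$\E\log\zeta_{n,L}\to\E\log\zeta_{\infty,L}$. For finite $n$, Lemma
\ref{l:G}(i) gives
$$
0\le T\Lambda_n(T,g)-\E\log\zeta_{n,L}
\le\E\Bigl(C\sum_{i\le T}G_{n,i}-L\Bigr)_+ .
$$
By Lemma \ref{l:G}(ii), the right hand side tends to zero as
$L\to\infty$, uniformly in $n$. Since
$\E\log\zeta_{\infty,L}\uparrow T\Lambda_\infty(T,g)$ by monotone
convergence, the proposition follows.
\end{proof}

The following uniform estimate is what allows us to interchange the
limits in $n$ and $T$.

\begin{proposition} \label{pr:uniform}
For each $0<\varepsilon\le1$, the sequence
$\Lambda_n(T,\psi_\varepsilon)$ converges as $T\to\infty$, uniformly in
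$n\in\bbn$.
\end{proposition}

\begin{proof}
Write $\psi=\psi_\varepsilon$ and $\cH_J(A)=\cH_J(\psi;X_n,A)$, and put
$$
\Gamma=1+\max_{i\le T}G_{n,i}
+\frac\lambda{a_n}\max_{I\subset[0,Tn]}|S(I)| .
$$
The first maximum has mean at most $L+T\,\E(G_{n,1}-L)_+$ for any $L>0$.
The last term has mean at most $Ca_{Tn}/a_n\le CT^{(1+H)/2}$. By Lemma
\ref{l:G}(ii), therefore,
\begin{equation} \label{e:Gamma}
\lim_{T\to\infty}\sup_nT^{-1}\E\Gamma=0 .
\end{equation}
Suppose that an interval $I$ is split into $I_1,\ldots,I_r$. The
increments of the linear term in \eqref{e:Xn} all have the same sign, so
\eqref{e:psi.chi} gives
\begin{equation} \label{e:split}
\Bigl|\psi(X_n(I))-\sum_{i\le r}\psi(X_n(I_i))\Bigr|
\le\sum_{i\le r}\bigl(4+2\lambda|S(I_i)|/a_n\bigr).
\end{equation}

We first study the dependence on the starting point. For integer
$x\ge0$ let
$$
z(x)=\bE_x\exp\cH_{[0,Tn]}(\tau),
$$
which is constant for $x\ge Tn$. If $x\le b\le x+2n$, then
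$\bP_x$-a.s.
\begin{equation} \label{e:erase}
\bigl|\cH_{[0,Tn]}(\tau)-\cH_{[0,Tn]}(\tau\cap(b,\infty))\bigr|
\le C\Gamma .
\end{equation}
Indeed, there is nothing to prove if $\tau\cap[x,b]\cap(0,Tn)$ is empty.
Otherwise let $s\le t$ be the first and the last point of this set. The
interval $[s,t]$ overlaps at most three blocks. By Lemma \ref{l:G}(i),
deleting the renewals in $(s,t)$ changes the energy by at most
$3\Gamma$. Deleting $s$ and $t$ then merges at most three pieces, and
\eqref{e:split} applies. This proves \eqref{e:erase}. By the renewal
property at $D_b$ it follows that
\begin{equation} \label{e:z.harmonic}
e^{-C\Gamma}\,\bE_xz(D_b)\le z(x)\le e^{C\Gamma}\,\bE_xz(D_b).
\end{equation}
For $x,y\in[in,(i+1)n]$, $i\ge0$, use \eqref{e:z.harmonic} with
$b=(i+2)n$ and Lemma \ref{l:renewal}(i). As $\Gamma\ge1$, we get
$z(x)\le e^{C\Gamma}z(y)$. Next, use \eqref{e:z.harmonic} with $x=0$,
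$b=n$, and Lemma \ref{l:renewal}(ii). This gives
$$
z(0)\ge T^{-2}e^{-C\Gamma}\min_{in\le y\le(i+1)n}z(y),\qquad
1\le i\le T.
$$
Together these bounds yield
\begin{equation} \label{e:harnack}
\sup_{x\ge0}z(x)\le T^2e^{C\Gamma}z(0),\qquad
\min_{0\le x\le n}z(x)\ge e^{-C\Gamma}z(0).
\end{equation}

Now cut $[0,mTn]$ into the intervals $J_j=[jTn,(j+1)Tn]$, $0\le j<m$.
Let $z_j$ and $\Gamma_j$ be $z$ and $\Gamma$ computed from the charges
shifted by $jTn$. Only the first and the last piece of each $J_j$ can be
affected by the cuts, so by \eqref{e:split}
\begin{equation} \label{e:cut}
\Bigl|\cH_{[0,mTn]}(\tau)-\sum_{j<m}\cH_{J_j}(\tau)\Bigr|
\le C\sum_{j<m}\Gamma_j .
\end{equation}
Let $d_0=0$ and $d_j=D_{jTn}$ for $j\ge1$. Given the renewal process up
to $d_j$, the energies of the earlier intervals are known, and the
conditional mean of $\exp\cH_{J_j}(\tau)$ is $z_j(d_j-jTn)$. Successive
conditioning proves the upper bound in
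\begin{equation} \label{e:product}
\prod_{j<m}\Bigl(\frac cT\min_{0\le x\le n}z_j(x)\Bigr)
\le\bE\exp\sum_{j<m}\cH_{J_j}(\tau)\le\prod_{j<m}\sup_{x\ge0}z_j(x).
\end{equation}
For the lower bound, restrict the expectation to the intersection of the
events $A_j=\{d_j\le jTn+n\}$. On $A_j$ the interval $J_j$ contains a
renewal. By Lemma \ref{l:renewal}(iii), the conditional probability of
$A_{j+1}$ given $\tau\cap[0,(j+1)Tn]$ is then at least $c/T$, and the
same successive conditioning applies.

Combine \eqref{e:harnack}, \eqref{e:cut} and \eqref{e:product}, take
logarithms, and average over the charges. By stationarity,
$$
\bigl|\Lambda_n(mT,\psi)-\Lambda_n(T,\psi)\bigr|
\le CT^{-1}\bigl(\E\Gamma+\log T\bigr)\qquad\text{for all }m\ge1 .
$$
By \eqref{e:Gamma} this tends to zero as $T\to\infty$, uniformly in $m$
and $n$. Comparing both $\Lambda_n(T,\psi)$ and $\Lambda_n(T',\psi)$
with $\Lambda_n(TT',\psi)$, we see that the sequence is uniformly
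Cauchy.
\end{proof}

It remains to control the excursions that carry a small charge. This is
where the condition $\alpha<2H$ and the second term in \eqref{e:p} are
used.

\begin{proposition} \label{pr:small}
For every $\theta>0$,
$$
\lim_{\varepsilon\downarrow0}\ \sup_{n,T\in\bbn}
\Lambda_n(T,\theta\chi_\varepsilon)=0 .
$$
\end{proposition}

\begin{proof}
By \eqref{e:p} we have $\alpha-1+p(H-\alpha/2)>0$. We can therefore
choose $\alpha/2<\alpha'/2<\eta<H'<H$ so that both
$$
\rho=2-\frac{\alpha'}\eta\qquad\text{and}\qquad
\rho'=\frac{2\eta-1+p(H'-\eta)}\eta
$$
are positive. By monotonicity it suffices to consider
$\varepsilon=2^{-j_0}$ with $j_0$ large. How large will not depend on
$n$ or $T$. By \eqref{e:psi.chi},
\begin{equation} \label{e:dyadic}
\chi_\varepsilon(y)\le\sum_{j\ge j_0}4^{-j}\one\bigl(|y|>2^{-j-1}\bigr).
\end{equation}

Fix $j\ge j_0$, put $k_j=\lceil n2^{-j/\eta}\rceil$, and let $M_j$ be
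the number of $k_j$-cells that meet $\tau\cap[0,Tn)$. Every piece of
$[0,Tn]$ starts in one of these cells. At most one piece starts in a
given cell and ends outside it. A piece $I$ with both endpoints in one
cell has length at most $k_j-1\le n2^{-j/\eta}$. Since $\eta<1$, the
linear term contributes at most $2^{-j-2}$ to $|X_n(I)|$ when $j_0$ is
large. For such a piece, $|X_n(I)|>2^{-j-1}$ implies that
$$
|S(I)|>y_j:=2^{-j-2}a_n/\lambda .
$$
Hence the number of pieces with $|X_n(I)|>2^{-j-1}$ is at most
$(R+1)M_j+Q_j$, where
$$
Q_j=\sum_B\bigl(N_B(y_j)-R\bigr)_+ .
$$
Here $B$ runs over all the $k_j$-cells that meet $[0,Tn)$, each regarded
as an interval of length $k_j-1$. The variables $M_j$ depend only on
$\tau$, and the variables $Q_j$ only on the charges. Thus
\eqref{e:dyadic} gives
\begin{equation} \label{e:two.terms}
T\Lambda_n(T,\theta\chi_\varepsilon)\le
\log\bE\exp\Bigl\{\theta(R+1)\sum_{j\ge j_0}4^{-j}M_j\Bigr\}
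+\theta\sum_{j\ge j_0}4^{-j}\,\E Q_j .
\end{equation}

To bound the first term, take the weights
$w_j=(1-2^{-\rho})2^{-\rho(j-j_0)}$, which add up to one, and let
$t_j=\theta(R+1)4^{-j}/w_j$. By Lemma \ref{l:cells},
$q_j=U(k_j)\Kb(n)\ge c2^{-j\alpha'/\eta}$. Therefore
$t_j/q_j\le C\theta2^{-\rho j_0}$ for all $j\ge j_0$, and this is at most
$1/4$ when $j_0$ is large. By H\"older's inequality and Lemma
\ref{l:cells}, the first term in \eqref{e:two.terms} is at most
$$
\sum_{j\ge j_0}w_j\log\bE e^{t_jM_j}\le C\theta T2^{-\rho j_0}.
$$

For the second term, note that $Q_j=0$ if $k_j=1$. If $k_j\ge2$,
Potter's bounds give $y_j/a_{k_j-1}\ge c2^{j(H'/\eta-1)}$, which exceeds
$v_0$ when $j_0$ is large. At most $2T2^{j/\eta}$ cells meet $[0,Tn)$. By
stationarity and (C3),
$$
4^{-j}\,\E Q_j\le CT\,4^{-j}\,2^{j/\eta}\,2^{-jp(H'/\eta-1)}
=CT2^{-\rho'j}.
$$
Altogether,
$\Lambda_n(T,\theta\chi_\varepsilon)\le
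C\theta(\varepsilon^\rho+\varepsilon^{\rho'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:G}(i),
$\Lambda_n(T,2\phi)\le2\E G_{n,1}+\Lambda_n(T,2\chi_\varepsilon)$. Using
this for one small $\varepsilon$, we see from Lemma \ref{l:G}(ii) and
Proposition \ref{pr:small} that
\begin{equation} \label{e:bounded}
C_0:=\sup_{n,T}\Lambda_n(T,2\phi)<\infty .
\end{equation}
If $g$ is $2\phi$ or $\theta\chi_\varepsilon$, then Proposition
\ref{pr:finite} applies to $(g-s)_+$ for every $s>0$. Letting
$s\downarrow0$, we obtain by monotone convergence that
$\Lambda_\infty(T,g)\le\sup_{n\in\bbn}\Lambda_n(T,g)$. Hence
\eqref{e:bounded} and Proposition \ref{pr:small} remain true when
$n=\infty$ is included.

For $0<\delta<1/2$ we have
$\phi\le(1-2\delta)\psi_\varepsilon+\delta(2\phi)
+\delta(\chi_\varepsilon/\delta)$. Monotonicity and convexity give
$$
0\le\Lambda_n(T,\phi)-\Lambda_n(T,\psi_\varepsilon)
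\le\delta C_0+\delta\Lambda_n(T,\chi_\varepsilon/\delta),
\qquad1\le n\le\infty .
$$
Letting first $\varepsilon\downarrow0$ and then $\delta\downarrow0$, we
conclude that
$$
\lim_{\varepsilon\downarrow0}\ \sup_{1\le n\le\infty}\ \sup_T\,
\bigl|\Lambda_n(T,\phi)-\Lambda_n(T,\psi_\varepsilon)\bigr|=0 .
$$
The conclusions of Propositions \ref{pr:finite} and \ref{pr:uniform}
thus carry over to $\phi$. That is,
$\Lambda_n(T,\phi)\to\Lambda_\infty(T,\phi)$ for every $T$, and
$\Lambda_n(T,\phi)$ converges as $T\to\infty$ uniformly in $n$. The two
iterated limits therefore exist and are equal, and they are finite by
\eqref{e:bounded}. In view of \eqref{e:f.Lambda} and \eqref{e:f.cont},
this is \eqref{e:main}.

For each $n$, the left hand side of \eqref{e:f.Lambda} is a convex
function of $(\lambda,\lambda h)$. Pointwise convergence of convex
functions to a finite limit on an open convex set is locally uniform,
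which completes the proof.
\end{proof}

\begin{remark} \label{rk:scaling}
Compare \eqref{e:main} along $n$ and along $\lfloor n/s\rfloor$. Since
the convergence is locally uniform, we obtain the scaling relation
\begin{equation} \label{e:scaling}
f_{\alpha,W}(s^H\lambda,s^{1-H}h)=s\,f_{\alpha,W}(\lambda,h),\qquad s>0 .
\end{equation}
For the same reason, if $a_n=n^H$, then \eqref{e:main} can be written as
$$
\lim_{a\downarrow0}a^{-1/H}f\bigl(a\lambda,a^{1/H-1}h\bigr)
=f_{\alpha,W}(\lambda,h).
$$
In particular, \eqref{e:BdH} holds for all i.i.d.\ charges with mean
zero and variance one.
\end{remark}

\section{Positivity of the limit and the case $\alpha\ge2H$}
\label{sec:size}

Theorem \ref{t:main} determines the order of magnitude of the free
energy wherever its limit is positive. The next result gives conditions
for this, and shows that the range of $\alpha$ in that theorem is
optimal.

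\begin{theorem} \label{t:size}
{\rm (i)} Under the assumptions of Theorem \ref{t:main},
$f_{\alpha,W}(\lambda,0)=c_{\alpha,W}\lambda^{1/H}$ with
$0<c_{\alpha,W}<\infty$.

{\rm (ii)} Suppose, in addition, that $\PP(W(1)<-x)\ge cx^{-\gamma}$ for
large $x$, where $\gamma(1-H)<1$. Then $f_{\alpha,W}(\lambda,h)>0$ for
all $\lambda>0$ and $h\ge0$.

{\rm (iii)} Assume \eqref{e:K} and {\rm (C1)}, with $\alpha\ge2H$. Then
$nf(\lambda/a_n,ha_n/n)\to\infty$ for all $\lambda>0$ and $h\in\bbr$.
\end{theorem}

All three statements follow from one lower bound. It is obtained by
changing the law of the excursions and applying Jensen's inequality, a
standard way of proving localization; see
\cite{bolthausen:hollander:1997} and \cite{giacomin:2007}.

\begin{lemma} \label{l:jensen}
Assume \eqref{e:K} and {\rm (C1)}, and let $b(t)=\E\phi(X_\infty(t))$.
If $\mu>0$ satisfies
\begin{equation} \label{e:criterion}
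\alpha\int_0^\infty e^{-\mu t}\bigl(e^{b(t)}-1\bigr)t^{-1-\alpha}\,dt
>\Gamma(1-\alpha)\mu^\alpha ,
\end{equation}
then $\liminf_nnf(\lambda/a_n,ha_n/n)\ge\mu-\lambda h$.
\end{lemma}

\begin{proof}
Let $b_n(\ell)=\E\phi(X_n(\ell))$. For $t>0$ we have
$\liminf_nb_n(\lceil nt\rceil)\ge b(t)$ and
$nK(\lceil nt\rceil)/\Kb(n)\to\alpha t^{-1-\alpha}$. By Fatou's lemma,
the lower limit of
$$
\frac1{\Kb(n)}\sum_{\ell\ge1}K(\ell)e^{-\mu\ell/n}
\bigl(e^{b_n(\ell)}-1\bigr)
$$
is at least the left hand side of \eqref{e:criterion}. By Karamata's
theorem, $\Kb(n)^{-1}\sum_\ell K(\ell)(1-e^{-\mu\ell/n})$ converges to
the right hand side. Hence, for every large $n$, there is a finite $L$
such that
$$
\Sigma:=\sum_{\ell\le L}K(\ell)e^{b_n(\ell)-\mu\ell/n}\ge1 .
$$
Let $\bP'$ be the law of the renewal process with step probabilities
$K(\ell)e^{b_n(\ell)-\mu\ell/n}/\Sigma$, $\ell\le L$. Changing the
measure, we find that
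$$
\bE\exp\cH_{[0,Tn]}(\phi;X_n,\tau)\ge\Kb(L)\,
\bE'\exp\sum_I\bigl(\phi(X_n(I))-b_n(|I|)+\mu|I|/n\bigr).
$$
The sum is over the complete excursions in $[0,Tn]$, whose lengths $|I|$
add up to at least $Tn-L$. Apply Jensen's inequality to $\bE'$ and then
average over the charges. By stationarity the first two terms in the sum
cancel, and we are left with
$T\Lambda_n(T,\phi)\ge\log\Kb(L)+\mu(T-L/n)$. It remains to let
$T\to\infty$ and use \eqref{e:f.Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}]
(i) Let $h=0$. Since $b(t)>0$, the left hand side of
\eqref{e:criterion} is positive and increases as $\mu\downarrow0$, while
the right hand side tends to zero. Thus $f_{\alpha,W}(1,0)>0$, and
\eqref{e:scaling} gives the claim.

(ii) We may assume that $h>0$. Since $\phi(y)\ge y+2y_--\log2$ and
$\E W(t)=0$, self-similarity gives, for large $t$,
$$
b(t)-\lambda ht+\log2\ge2\lambda ht\,\PP\bigl(W(t)<-2ht\bigr)
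\ge ct^{1-\gamma(1-H)} .
$$
The left hand side of \eqref{e:criterion} therefore tends to infinity as
$\mu\downarrow\lambda h$. Hence \eqref{e:criterion} holds for some
$\mu>\lambda h$.

(iii) By self-similarity and Fatou's lemma,
$$
\liminf_{t\downarrow0}t^{-2H}b(t)\ge\lambda^2\,\E W(1)^2/2>0 .
$$
Since $\alpha\ge2H$, the integral in \eqref{e:criterion} diverges at the
origin. Lemma \ref{l:jensen} then applies with every $\mu>0$.
\end{proof}

\begin{remark}
Suppose that the charges are i.i.d.\ and centered, and that
$x^\gamma\PP(\pm\omega_1>x)\to c_\pm$ as $x\to\infty$, where
$1<\gamma<2$, $0\le c_+<\infty$ and $0<c_-<\infty$. Then $H=1/\gamma$
and $\gamma(1-H)=\gamma-1<1$. By Theorems \ref{t:main} and \ref{t:size},
for every $0<\alpha<1$ and $h\ge0$,
$$
f\bigl(\lambda,h\lambda^{\gamma-1}\bigr)\sim
f_{\alpha,W}(1,h)\,\lambda^\gamma\quad\text{as }\lambda\downarrow0,
\qquad0<f_{\alpha,W}(1,h)<\infty ,
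$$
where $W$ is a $\gamma$-stable L\'evy motion. The constant depends on
the model only through $\alpha$, $\gamma$ and $c_\pm$. In contrast with
the Brownian case, the continuum copolymer is localized for every value
of the bias. Theorem \ref{t:size}(ii) gives the same conclusion for the
long range dependent stable charges of Remark \ref{rk:examples}(c).
\end{remark}

\begin{thebibliography}{99}

\bibitem[de Acosta and Gin\'e(1979)]{acosta:gine:1979}
A.~de Acosta and E.~Gin\'e (1979). Convergence of moments and related
functionals in the general central limit theorem in Banach spaces.
\emph{Z. Wahrsch. Verw. Gebiete} 48, 213--231.

\bibitem[Berger et al.(2014)]{bcpsz:2014}
Q.~Berger, F.~Caravenna, J.~Poisat, R.~Sun and N.~Zygouras (2014). The
critical curves of the random pinning and copolymer models at weak
coupling. \emph{Comm. Math. Phys.} 326, 507--530.

\bibitem[Berger and Poisat(2015)]{berger:poisat:2015}
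Q.~Berger and J.~Poisat (2015). On the critical curves of the pinning
and copolymer models in correlated Gaussian environment.
\emph{Electron. J. Probab.} 20.

\bibitem[Billingsley(1999)]{billingsley:1999}
P.~Billingsley (1999). \emph{Convergence of Probability Measures}, 2nd
edition. Wiley.

\bibitem[Bingham et al.(1987)]{bingham:1987}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels (1987). \emph{Regular
Variation}. Cambridge University Press.

\bibitem[Bolthausen and den Hollander(1997)]{bolthausen:hollander:1997}
E.~Bolthausen and F.~den Hollander (1997). Localization transition for a
polymer near an interface. \emph{Ann. Probab.} 25, 1334--1366.

\bibitem[Caravenna and Giacomin(2010)]{caravenna:giacomin:2010}
F.~Caravenna and G.~Giacomin (2010). The weak coupling limit of
disordered copolymer models. \emph{Ann. Probab.} 38, 2322--2378.

\bibitem[Caravenna et al.(2017)]{caravenna:toninelli:torri:2017}
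F.~Caravenna, F.~L. Toninelli and N.~Torri (2017). Universality for the
pinning model in the weak coupling regime. \emph{Ann. Probab.} 45,
2154--2209.

\bibitem[Dobrushin and Major(1979)]{dobrushin:major:1979}
R.~L. Dobrushin and P.~Major (1979). Non-central limit theorems for
non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw.
Gebiete} 50, 27--52.

\bibitem[Doney(1997)]{doney:1997}
R.~A. Doney (1997). One-sided local large deviation and renewal theorems
in the case of infinite mean. \emph{Probab. Theory Related Fields} 107,
451--465.

\bibitem[Garel et al.(1989)]{garel:1989}
T.~Garel, D.~A. Huse, S.~Leibler and H.~Orland (1989). Localization
transition of random chains at interfaces. \emph{Europhys. Lett.} 8,
9--13.

\bibitem[Giacomin(2007)]{giacomin:2007}
G.~Giacomin (2007). \emph{Random Polymer Models}. Imperial College
Press.

\bibitem[Gomez(2026)]{gomez:2026}
G.~Gomez (2026). Disordered systems and (subcritical) polynomial chaos
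with heavy-tail disorder. arXiv:2602.04429.

\bibitem[Owada and Samorodnitsky(2015)]{owada:samorodnitsky:2015}
T.~Owada and G.~Samorodnitsky (2015). Functional central limit theorem
for heavy tailed stationary infinitely divisible processes generated by
conservative flows. \emph{Ann. Probab.} 43, 240--285.

\bibitem[Sinai(1993)]{sinai:1993}
Ya.~G. Sinai (1993). A random walk with a random potential.
\emph{Theory Probab. Appl.} 38, 382--385.

\bibitem[Song et al.(2026)]{song:wang:wei:2026}
J.~Song, M.~Wang and R.~Wei (2026). Scaling limit for the pinning model
in correlated Gaussian environment beyond the $L^2$-regime.
arXiv:2609.03607.

\bibitem[Taqqu(1979)]{taqqu:1979}
M.~S. Taqqu (1979). Convergence of integrated processes of arbitrary
Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.

\end{thebibliography}

\end{document}
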